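\documentstyle[preprint,aps]{revtex}

\begin{document}

\title{Exact symmetry transforms in the Faddeev-Jackiw quantization of constrained and dual models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine when the final Faddeev-Jackiw matrix gives the gauge
symmetries and the physical modes of a mechanical system, with no
assumption on the intermediate steps of the constraint algorithm. For an
analytic Lagrangian, at generic solutions, this happens if and only if
the solutions of the linearized equations are tangent to the constraint
surface. One transformation of these equations then yields exact gauge
generators, whose coefficients are a basis of the zero-modes, together
with the complete set of Dirac brackets. Dirac's conjecture can
therefore fail generically only through a linearization instability.
When every step of the iteration is regular, we show in addition that a
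velocity-dependent shift of the multipliers makes the gauge
transformations Abelian off shell while keeping them local in time. An
example shows that this can fail without regularity. The shift is carried out
for an oscillator coupled to a Chern-Simons field and for the
Schwarz-Sen model with an arbitrary energy density.
\end{abstract}

\newpage

\section{Introduction}
\label{sec:intro}
\setcounter{equation}{0}

Electric-magnetic duality becomes manifest when the Maxwell action is
written with two potentials \cite{dte76,sse94}. The Lagrangian is then
linear in the velocities, as it is in Chern-Simons (CS) theories
\cite{djt90}. To quantize such dual models one must decide which
degenerate directions of the kinetic term are gauge symmetries, and then
find the brackets of all the variables.

For constrained systems in general, the first question is the subject of
Dirac's conjecture that every first-class constraint generates a gauge
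transformation \cite{dir64}. The conjecture has counterexamples
\cite{caw79,hte92}, which have long been associated with ineffective
constraints \cite{got83}. It has been proved under conditions on the
successive stages of the consistency algorithm \cite{htz90,hte92}. The
most complete result known to us is that of Gitman and Tyutin
\cite{gty05}. They allow the two classes of constraints to mix, but need
a basis of constraints with prescribed brackets at each stage. The
Lagrangian construction of Ref.~\cite{ggt03} likewise assumes constant
ranks at every step. Lyakhovich and Sharapov \cite{lsh09} construct the
gauge symmetries of the equations of motion whether or not the
conjecture holds.

In the Faddeev-Jackiw (FJ) method \cite{fja88} the brackets are read from
the inverse of the symplectic matrix, and the symmetries from its
zero-modes \cite{bwo92}. Natividade, de Souza Dutra and Boschi-Filho
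\cite{ndb00} related zero-modes to symmetries for one generation of
commuting constraints. They also proposed a shift $p\to p+f(q)$ to
recover brackets which were missing from the inverse matrix in two dual
models. Garc\'{\i}a and Pons \cite{gpo97} had observed that the FJ
reduction loses all information on the multipliers. Recently
Chan-L\'opez \cite{cha26} showed that the iteration can stop with
zero-modes which are not symmetries, and gave a criterion for generators
containing one derivative of the parameter.

In this work we replace the stage-by-stage hypotheses by a single linear
condition, which is necessary as well as sufficient. In section
\ref{sec:modes} we prove that the final matrix gives both the exact
gauge symmetries and the right number of physical modes precisely when
the linearized solutions are tangent to the constraint surface. The
generators may contain any number of derivatives, the ranks may jump,
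and the same construction gives a formula for all the brackets. In
section \ref{sec:transform} we take up the regular case and turn the
shift of Ref.~\cite{ndb00} into an exact transformation, which separates
the physical, auxiliary and gauge variables in the action itself. We
also exhibit a system which is covered by section \ref{sec:modes} and
admits no such separation. The transformation is applied to the CS
oscillator in section \ref{sec:cs} and to a nonlinear Schwarz-Sen model
in section \ref{sec:ss}. Section \ref{sec:comments} discusses the scope
of the results.

\section{Zero-modes and symmetries in the Faddeev-Jackiw approach}
\label{sec:modes}
\setcounter{equation}{0}

We consider the Lagrangian\footnote{Any $L(q,\dot q)$, singular or not,
takes this form as $L(q,v)+p(\dot q-v)$. Multipliers are counted among
the $\xi^i$. We write $\partial_t$ for the total time derivative and
$F^{(j)}=\partial_t^jF$. The adjoint of $b\,\partial_t^j$ is
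$(-\partial_t)^j\circ b^T$. A local function depends on finitely many
derivatives of $\xi$.}
\begin{equation}\label{L}
L=a_i(\xi)\dot\xi^i-V(\xi),\qquad i=1,\dots,n,
\end{equation}
with real analytic $a_i$ and $V$. Its symplectic matrix and its
Euler-Lagrange expressions are
\begin{equation}
\rho_{ij}=\partial_ia_j-\partial_ja_i,\qquad
E_i=\rho_{ij}\dot\xi^j-\partial_iV .
\end{equation}
Let $N$ be a connected analytic surface, given by $\Omega_a=0$ in local
coordinates $\xi=(x,\Omega)$. We call $N$ a {\it branch} if, at each of
its points, the velocities which are tangent to $N$ and solve $E=0$ form
a nonempty affine space of fixed dimension $g$. Locally, the solutions
contained in $N$ then obey
\begin{equation}\label{motion}
\dot x=X(x)+u^\alpha Z_\alpha(x),\qquad \alpha=1,\dots,g,
\end{equation}
where the $u^\alpha(t)$ are arbitrary and the $Z_\alpha$ are a basis of
$\ker\rho\cap TN$. The final surface of the constraint algorithm
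\cite{gnh78} is a branch away from its singular points. We do not ask
how $N$ was found, and the rank of $\rho$ may change on $N$ or next to
it.

Adding the constraints to $L$ with multipliers in the usual way
\cite{bwo92} gives the final matrix
\begin{equation}\label{final}
\hat\rho=\left(\begin{array}{cc}\rho&(\partial\Omega)^T\\
-\partial\Omega&0\end{array}\right).
\end{equation}
A null vector of $\hat\rho$ on $N$ is fixed by its first component. The
zero-modes can thus be identified with the space
\begin{equation}
K=\{v\in TN:\ \tilde v^T\rho\,v=0\ \ {\rm for\ all}\ \tilde v\in TN\}.
\end{equation}

To describe paths which are not solutions, we complete the $Z_\alpha$ to
a frame of $TN$ with vectors $Y_A$, and define $u$ and $\psi$ by
\begin{equation}
\dot x=X+u^\alpha Z_\alpha+\psi^AY_A,\qquad \chi\equiv(\Omega,\psi).
\end{equation}
The quantities $x$, $u^{(j)}$ and $\chi^{(j)}$ are coordinates for $\xi$
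and its derivatives, of the kind used in Ref.~\cite{bbh00}. ``On shell''
will mean that all the $\chi^{(j)}$ vanish. For $\Omega=\dot\Omega=0$ we
have $E=\psi^A\rho Y_A$, and the vectors $\rho Y_A$ are independent.
Applying a left inverse of the matrix that they form, we obtain
\begin{equation}\label{psi}
\psi=C_0E+C_1\Omega+C_2\dot\Omega
\end{equation}
with local coefficients.

Let ${\cal F}$ be the field of quotients of polynomials in the $u^{(j)}$
with coefficients analytic in $x$. The operator $\partial_t$ acts on it
through Eq.~(\ref{motion}). We shall divide by finitely many nonzero
elements of ${\cal F}$, and a solution will be called {\it generic} at
$t=0$ if none of the resulting denominators vanishes there. This is an
open and dense condition on the data $(x,u,\dot u,\dots)$. All our
statements refer to a neighborhood of such data. Elements of ${\cal F}$
are extended off shell as functions independent of the $\chi^{(j)}$.

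The linearization of $E$ on shell is a self-adjoint operator with
coefficients in ${\cal F}$,
\begin{equation}
\delta E=J\,\delta\xi,\qquad J=\rho\,\partial_t+b,\qquad J^\dagger=J .
\end{equation}
The solutions of $J\eta=0$ are the Jacobi fields. We call $N$ {\it
stable} if, for some nonempty open set of data, every Jacobi field is
tangent to $N$ at $t=0$. This is a local form of linearization stability
\cite{fma73}. Whether or not $N$ is stable, $E=\psi^A\rho Y_A$ shows
that the Jacobi fields which remain tangent to $N$ are exactly the
solutions of the linearization of Eq.~(\ref{motion}), with $\delta x(0)$
and $\delta u(t)$ arbitrary.

Our first step is to simplify $J$ by substitutions $\eta=U\zeta$, where
$U$ and $U^{-1}$ are both differential operators over ${\cal F}$.
Related reductions are used in linear control theory \cite{fli90} and
for self-adjoint differential-algebraic equations \cite{kms14}. If
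$\rho$ is singular over ${\cal F}$, a change of basis makes its last row
and column vanish. Then
\begin{equation}
J=\left(\begin{array}{cc}J'&\gamma\\ \gamma^T&\sigma\end{array}\right),
\end{equation}
where $\gamma$ and $\sigma$ contain no $\partial_t$. There are three
cases. If $\sigma\ne0$, the shift
$\eta_n\to\eta_n-\sigma^{-1}\gamma^T\eta'$ gives
$(J'-\gamma\sigma^{-1}\gamma^T)\oplus\sigma$. If $\sigma=0$ and
$\gamma=0$, we already have $J'\oplus0$. If $\sigma=0$ and $\gamma\ne0$,
we make $\gamma$ the last basis vector of the first block, so that
\begin{equation}
J=\left(\begin{array}{ccc}J''&M^\dagger&0\\ M&M_0&1\\0&1&0
\end{array}\right).
\end{equation}
The shift $\eta_n\to\eta_n-M\eta''-{1\over2}M_0\eta_{n-1}$, in which
$\eta''$ denotes the first $n-2$ components, removes $M$ and $M_0$ and
leaves $J''$ unchanged. In each case a block without derivatives splits
off, and what remains is a smaller self-adjoint operator of order at
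most one. By induction on $n$,
\begin{equation}\label{split}
U^\dagger JU=J_0\oplus\Sigma\oplus0,\qquad J_0=\rho_0\partial_t+b_0,
\end{equation}
where $\rho_0$ and $\Sigma$ are invertible matrices. Write
$U=(U_0,U_1,R)$ and $\zeta=(\zeta_0,\zeta_1,\varepsilon)$ accordingly,
and let $g'$ be the number of columns of $R$. Since $\rho_0$ is
invertible, we can divide $U_0$ by $J_0$,
\begin{equation}\label{divide}
U_0=r+TJ_0,
\end{equation}
with a remainder $r$ free of $\partial_t$. Thus $JR=0$, and the general
Jacobi field is
\begin{equation}\label{general}
\eta=r\zeta_0+R\varepsilon,\qquad J_0\zeta_0=0,\qquad
R\varepsilon=\sum_{\alpha=1}^{g'}\sum_{j=0}^{k_\alpha}
R_{\alpha j}\,\partial_t^j\varepsilon^\alpha ,
\end{equation}
with $\varepsilon(t)$ arbitrary.

The leading coefficients $R_{\alpha k_\alpha}$ may be taken independent,
by the usual column reduction \cite{for75}. Indeed, suppose that
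$\sum c^\alpha R_{\alpha k_\alpha}=0$. Among the indices with
$c^\alpha\ne0$ choose $\beta$ with the largest order, and replace the
column $R_\beta$ by
$\sum R_\alpha\circ c^\alpha\partial_t^{k_\beta-k_\alpha}$. This
operation is invertible, preserves Eq.~(\ref{split}) and lowers
$\sum k_\alpha$, so it can be repeated only finitely often.

We also need the symplectic product \cite{lwa90} of two Jacobi fields
$\eta=U\zeta$ and $\tilde\eta=U\tilde\zeta$. Because $J$ and $J_0$ are
self-adjoint, $\tilde\eta^T\rho\eta$ and $\tilde\zeta_0^T\rho_0\zeta_0$
are constant in time. Let $\kappa(t)$ rise smoothly from $0$ to $1$
inside the interval considered. Then $J(\kappa\eta)=\dot\kappa\rho\eta$.
The difference $\kappa\eta-U(\kappa\zeta)$ has compact support, and it
drops out of the integrals below since $J\tilde\eta=0$. Hence
\begin{eqnarray}
\tilde\eta^T\rho\eta&=&\int dt\,\tilde\eta^TJ(\kappa\eta)
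=\int dt\,\tilde\eta^TJU(\kappa\zeta)\nonumber\\
&=&\int dt\,\tilde\zeta^TU^\dagger JU(\kappa\zeta)
=\tilde\zeta_0^T\rho_0\zeta_0 .\label{pairing}
\end{eqnarray}

Suppose from now on that $N$ is stable. By Eq.~(\ref{general}), the
entries of $(\partial\Omega)r$ and $(\partial\Omega)R_{\alpha j}$ vanish
on an open set of data. Being elements of ${\cal F}$, they vanish
identically,
\begin{equation}\label{tangent}
(\partial\Omega)\,r=0,\qquad(\partial\Omega)\,R=0 .
\end{equation}
All Jacobi fields along a generic solution are therefore tangent to $N$,
and their values at $t=0$ fill $TN$. By Eq.~(\ref{pairing}), such a value
lies in $K$ exactly when $\zeta_0(0)=0$, that is, when
$\eta=R\varepsilon$. It follows that the $R_{\alpha j}$ span $K$, that
the columns of $r$ are a basis of a complement of $K$ in $TN$, and that
\begin{equation}\label{rr}
r^T\rho\,r=\rho_0 .
\end{equation}

To see that the $R_{\alpha j}$ are independent, we count in two ways the
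Taylor polynomials of degree $s$ of the fields $R\varepsilon$. These
fields are the solutions of the linearized Eq.~(\ref{motion}) with
$\delta x(0)\in K$. Their Taylor polynomials are labelled by
$\delta x(0)$ and by $\delta u^{(j)}(0)$ with $j<s$, so they form a
space of dimension $\dim K+sg$.

The same polynomials are linear functions of the numbers
$\partial_t^j\varepsilon^\alpha(0)$ with $j\le k_\alpha+s$. For large
$s$ this correspondence is one to one. In fact $\varepsilon$ is
recovered from $\eta$ by the last rows of the differential operator
$U^{-1}$. A vanishing polynomial of high degree thus forces
$\partial_t^j\varepsilon^\alpha(0)=0$ for $j<k_\alpha$. The conditions
$\eta^{(l)}(0)=0$, taken in the order $l=0,\dots,s$, then reduce to
$\sum_\alpha R_{\alpha k_\alpha}\partial_t^{k_\alpha+l}
\varepsilon^\alpha(0)=0$ and remove the remaining numbers. We obtain
$\sum(k_\alpha+1)+sg'=\dim K+sg$ for all large $s$, and so
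\begin{equation}\label{count}
g'=g,\qquad\sum_{\alpha=1}^g(k_\alpha+1)=\dim K .
\end{equation}
The $R_{\alpha j}$ are therefore a basis of the zero-modes.

So far $R$ is a symmetry of the linearized equations only. To make it
exact, we first show that the constraints follow linearly from the
equations of motion. Eqs.~(\ref{split}), (\ref{divide}) and
(\ref{tangent}) give
\begin{equation}
\partial\Omega=\Gamma J,\qquad
\Gamma=\left((\partial\Omega)T,\ (\partial\Omega)U_1\Sigma^{-1},\ 0
\right)U^\dagger ,
\end{equation}
as one checks by multiplying on the right by $U$. The local function
$\Omega-\Gamma E$ then vanishes on shell together with its first
variation. By Taylor's formula it is a quadratic form in the
$\chi^{(j)}$ with local coefficients. Using Eq.~(\ref{psi}) for the
other components of $\chi$, we find, for some $\ell$ and some operator
$\Gamma_1$,
\begin{equation}\label{quadratic}
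\chi=\Gamma_1E+\sum_{j,k\le\ell}c_{jk}\,\chi^{(j)}\chi^{(k)} .
\end{equation}

This cannot be solved for $\chi$ as it stands, since the right-hand side
contains higher derivatives. We use a counting argument similar to that
of Levi's lemma in differential algebra \cite{lev42}. Differentiate
Eq.~(\ref{quadratic}) up to $2\ell$ times. Each quadratic term contains
two factors $\chi^{(j)}\chi^{(k)}$ with $j+k\le4\ell$, so one of them
has order at most $2\ell$. Absorbing the other into the coefficient, we
obtain for the column $\Xi=(\chi,\dot\chi,\dots,\chi^{(2\ell)})$ the
finite system
\begin{equation}
\Xi=\Gamma_2E+{\cal N}\,\Xi ,
\end{equation}
where ${\cal N}$ is a matrix of local functions which vanishes on shell.
Near the shell $1-{\cal N}$ is invertible, and hence
\begin{equation}\label{effective}
\chi=\hat\Gamma E
\end{equation}
holds identically for a differential operator $\hat\Gamma$ with local
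coefficients.

Now consider $R^\dagger E$. It vanishes on shell, and so does its first
variation $R^\dagger J=(JR)^\dagger$. It is therefore a quadratic form
in the $\chi^{(j)}$. Substituting Eq.~(\ref{effective}) for one factor
in each term, we get $R^\dagger E=S^\dagger E$, where the coefficients
of the operator $S$ vanish on shell. This is the Noether identity
$(R-S)^\dagger E=0$. Consequently
\begin{equation}\label{gauge}
\delta\xi=(R-S)\,\varepsilon
\end{equation}
changes $L$ by a total derivative for arbitrary $\varepsilon(t)$, without
use of the equations of motion. There are no further gauge symmetries.
Any generator $R'$ obeys $JR'=0$ on shell, so by Eq.~(\ref{split}) only
the last block of $U^{-1}R'$ is nonzero, and $R'$ is $R$ composed with a
redefinition of the parameters.

We can now state our main result. {\it For any branch $N$ of an analytic
Lagrangian (\ref{L}), the following properties are equivalent at generic
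solutions.}
\begin{itemize}
\item[(i)] {\it $N$ is stable.}
\item[(ii)] {\it The $\Omega_a$ are linear combinations of the $E_i$ and
their time derivatives, with local coefficients.}
\item[(iii)] {\it $L$ has $g$ exact gauge symmetries whose on-shell
coefficients $R_{\alpha j}$ form a basis of the zero-modes of
$\hat\rho$, and the Jacobi fields modulo these symmetries form a space
of dimension $\dim N-\dim K$.}
\end{itemize}
We have shown that (i) implies (ii) and (iii), the dimension in (iii)
being the size of $J_0$. Linearizing the relation in (ii) gives
$(\partial\Omega)\eta=0$ for every Jacobi field, which is (i). Finally,
assume (iii). Evaluation at $t=0$ maps the Jacobi fields tangent to $N$
onto $TN/K$ and annihilates the gauge fields. The tangent fields
therefore account for the whole dimension $\dim N-\dim K$, and (i)
follows.

The operator $U$ also gives the brackets. Fix the gauge by a surface in
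$N$ transverse to $K$, and add zero-modes to the columns of $r$ so that
they become tangent to it. This leaves Eq.~(\ref{rr}) unchanged, and the
columns are now a basis of the tangent space of that surface. The Dirac
bracket is the inverse of $\rho$ restricted to the surface, so that
\begin{equation}\label{brackets}
\{\xi^i,\xi^j\}_D=\left(r\,\rho_0^{-1}r^T\right)^{ij}.
\end{equation}
This holds for every pair of variables, multipliers included. Both $R$
and $r$ are obtained from $J$ by algebraic operations and
differentiation alone.

For Dirac's total Lagrangian $p\dot q-H-\lambda\Phi$, with $N$ lying
over the final constraint surface, $K$ projects onto the span of the
Hamiltonian vector fields of all the first-class constraints. Property
(iii) then says that {\it Dirac's conjecture holds at the generic points
of every stable branch}. When each constraint arises linearly from $E$
and from the derivatives of earlier constraints, as in
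Ref.~\cite{gty05}, property (ii) is automatic. On the other hand, a
branch on which the conjecture fails generically must be unstable. In
Cawley's model \cite{caw79}, $L=\dot x\dot z+{1\over2}yz^2$, all
solutions have $z=0$, while the linearized equations allow any
$\delta z$ linear in $t$.

A stable branch outside the reach of the stage-by-stage conditions is
provided by
\begin{equation}\label{example}
L=p_1(\dot q_1-z)+p_2(\dot q_2-q_1-z^2).
\end{equation}
The equations of motion include $\dot p_1=-p_2$, $\dot p_2=0$ and
$\Omega\equiv p_1+2zp_2=0$, from which $(1-2\dot z)p_2=0$. For
$2\dot z\ne1$ this gives the branch $p_1=p_2=0$, with $z(t)$ arbitrary.
The same steps give $\delta p_1=\delta p_2=0$ for Jacobi fields, so the
branch is stable. Here $g=1$ and $\dim K=3$, and Eq.~(\ref{count})
requires a generator of second order. It is
\begin{equation}
\delta q_1={\dot\varepsilon\over1-2\dot z},\qquad
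\delta q_2=\varepsilon+2z\,\delta q_1,\qquad
\delta z=\partial_t\,\delta q_1,\qquad\delta p_1=\delta p_2=0,
\end{equation}
which leaves both parentheses in Eq.~(\ref{example}) invariant. In
Dirac's language $p_z$ is primary and $\Omega$ is secondary, and
$\{\Omega,p_z\}=2p_2$ vanishes only by virtue of the tertiary
constraint. The basis used in Ref.~\cite{gty05} requires this bracket to
vanish on the constraints of the first two stages.

\section{Symmetry transform to the Abelian form}
\label{sec:transform}
\setcounter{equation}{0}

More can be said when the FJ iteration is regular, and for this part
smooth $a_i$ and $V$ are enough. Let $S_0$ be the space of the $\xi$.
Given $S_l$, let the $v_\alpha$ be a basis of the null vectors of $\rho$
restricted to $S_l$. The next surface $S_{l+1}\subset S_l$ is defined by
$\Omega_\alpha\equiv v_\alpha\cdot\partial V=0$, and the iteration stops
when these functions vanish identically. We call it {\it regular} near a
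point lying on all the $S_l$ if, at each step,
\begin{itemize}
\item[(a)] the restriction of $\rho$ to $S_l$ has constant rank;
\item[(b)] $S_{l+1}$ is a submanifold, and its tangent space is the
common kernel of the $d\Omega_\alpha$ in $TS_l$;
\item[(c)] the matrix $v_\alpha\cdot\partial\Omega_\beta$ has constant
rank on $S_{l+1}$.
\end{itemize}
We follow the reduction of Refs.~\cite{fja88,gpo97}, but keep every
variable which is discarded there.

By (a) and Darboux's theorem there are coordinates $(y,z)$ in which, up
to a total derivative, $L=\alpha(\dot y)-V(y,z)$. Here $\alpha$ is a
one-form in the $y$ alone, with $d\alpha$ nondegenerate. The constraints
are $\partial V/\partial z=0$, and the matrix in (c) is the Hessian of
$V$ in $z$. The Morse lemma with parameters \cite{agv85} replaces $z$ by
coordinates $(w,\tilde z)$ such that
\begin{equation}
V={1\over2}\sum_k\pm w_k^2+V_1(y,\tilde z),
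\end{equation}
where the Hessian of $V_1$ in $\tilde z$ vanishes at the point
considered. By (c) it vanishes on the whole of $S_1$. By (b) the
$\tilde z$ directions are then tangent to $S_1$. Locally $S_1$ is thus
given by $w=0$ and $\phi_a(y)=0$, with independent functions $\phi_a$
which we take as part of the coordinates, $y=(\bar y,\phi)$.

On $\phi=0$ the function $V_1$ does not depend on $\tilde z$, so that
\begin{equation}
V_1=W(\bar y)+\phi_a\mu^a(y,\tilde z).
\end{equation}
On $S_1$ the differentials of the constraints
$\partial V_1/\partial\tilde z$ equal
$(\partial\mu^a/\partial\tilde z)\,d\phi_a$. By (b), together with the
$dw_k$ they span the annihilator of $TS_1$, so they must span all the
$d\phi_a$. Hence $\partial\mu/\partial\tilde z$ has rank equal to the
number of $\phi_a$, and the $\mu^a$ can be used as some of the
coordinates $\tilde z$.

For the kinetic term write $\alpha=A_I\,d\bar y^I+B^a\,d\phi_a$ and
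$A_I=A_I|_{\phi=0}+\phi_aA_I^a$. Then
\begin{equation}
\alpha=\alpha|_{\phi=0}+\phi_a\beta^a+d(B^a\phi_a),\qquad
\beta^a=A^a_I\,d\bar y^I-dB^a ,
\end{equation}
and, up to a total derivative,
\begin{equation}\label{step}
L=L'-{1\over2}\sum_k\pm w_k^2-\phi_a\left[\mu^a-\beta^a(\dot y)\right].
\end{equation}
The new Lagrangian $L'=\alpha|_{\phi=0}(\dot{\bar y})-W$ is again of the
form (\ref{L}). We regard it as a function of $\bar y$ and of those
$\tilde z$ which are not among the $\mu^a$. Since $L'$ is the
restriction of $L$ to $S_1$ and does not contain $\mu$, the later
surfaces of $L$ are those of $L'$ multiplied by the space of the
$\mu^a$. Thus $L'$ is regular too.

Each step with nontrivial constraints lowers the number of variables.
When no constraint is left, Darboux's theorem gives $P\dot Q-h(Q,P)$,
with some coordinates $c$ which do not appear at all. Let $\mu_l$ and
$\beta_l$ denote the multipliers and one-forms of step $l$, and define
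the symmetry transform
\begin{equation}\label{shift}
\lambda_l=\mu_l-\beta_l(\dot\xi).
\end{equation}
By construction, $\beta_l$ contains no multiplier of step $l$ or of an
earlier step. Eq.~(\ref{shift}) can therefore be solved for the $\mu_l$,
starting from the last step, and the solution contains finitely many
derivatives.

We conclude that {\it near a point where the iteration is regular, a
change of coordinates followed by the shift (\ref{shift}) brings the
Lagrangian, up to a total derivative, to the form}
\begin{equation}\label{normal}
L=P\dot Q-h(Q,P)-{1\over2}\sum_k\pm w_k^2-\lambda\cdot\phi .
\end{equation}
{\it The transformation holds off shell, and both it and its inverse are
local in time.}

The general solution is $w=\phi=\lambda=0$, with $(Q,P)$ obeying
Hamilton's equations and $c(t)$ arbitrary. The finite gauge
transformations are
\begin{equation}
c(t)\to c(t)+\varepsilon(t),
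\end{equation}
with the other new variables held fixed. They commute off shell, whatever
the number of generations of constraints and even if the original
algebra was open. Abelian generators are known to exist when locality in
time is given up \cite{bvi85}, and for the extended Hamiltonian action,
which has a multiplier for every constraint \cite{hte92}.
Eq.~(\ref{normal}) provides local ones for the original action.

The null vectors at which the iteration stops are the directions of $c$
and $\mu$. Only the former are independent gauge parameters, since the
latter are fixed by $\lambda=0$. This is how null vectors can survive in
a system without gauge freedom, as observed in Ref.~\cite{cha26}. Once
$c(t)$ is prescribed, Eq.~(\ref{shift}) and Hamilton's equations express
every $\xi^i$ in terms of $(Q,P)$, and all the Dirac brackets follow
from $\{Q,P\}=1$.

Stability alone does not give Eq.~(\ref{normal}). In the example
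(\ref{example}), condition (c) fails because
$\partial\Omega/\partial z=2p_2$. Suppose that some local transformation
with a local inverse nevertheless brought it to the form (\ref{normal})
near a solution with $2\dot z\ne1$. On shell, $q_1$ and $q_2$ would be
functions of $Q$, $P$ and finitely many derivatives of $c$. Since
$q_1(t)$ is arbitrary, $c$ must occur. Let $c^{(k)}$ be the highest
derivative which occurs in either function. The equation
\begin{equation}
\dot q_2=q_1+\dot q_1^{\,2}
\end{equation}
must hold identically in $c^{(k+1)}$. Its quadratic part gives
$\partial q_1/\partial c^{(k)}=0$, and its linear part then gives
$\partial q_2/\partial c^{(k)}=0$, a contradiction. This type of argument
goes back to Hilbert \cite{hil12} and is used in the theory of flat
control systems \cite{flm95}. The result of section \ref{sec:modes} thus
covers gauge systems whose iteration is not regular in any set of
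variables locally equivalent to the given one.

\section{Oscillator coupled to a Chern-Simons field}
\label{sec:cs}
\setcounter{equation}{0}

For fields we do not appeal to the finite-dimensional proof, and verify
Eq.~(\ref{normal}) directly. We take the planar oscillator of
Ref.~\cite{ndb00}, with its charge spread over a smooth, rapidly
decreasing profile $\sigma=\sigma(\vec x-\vec q)$,\footnote{Spatial
indices are Euclidean and $\epsilon_{12}=1$. The field $B$ decreases
rapidly, $A_0$ and the function $c$ below fall off as $1/|\vec x|$, and
$\nabla^{-2}$ is the convolution with $(2\pi)^{-1}\ln|\vec x|$.}
\begin{equation}
L=p_i\dot q_i-h+\int d^2x\left[\sigma(A_i\dot q_i-A_0)
+\theta(\epsilon_{ij}A_i\dot A_j+2A_0B)\right],
\end{equation}
where $h=p^2/2m+m\omega^2q^2/2$ and $B=\epsilon_{ij}\partial_iA_j$. We
decompose the potential as
\begin{equation}
A_i=\partial_ic+A_i^T[B],\qquad
A_i^T[B]=-\epsilon_{ij}\partial_j\nabla^{-2}B .
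\end{equation}
By gauge invariance, $L$ changes by a total derivative if we replace
$(A_i,A_0)$ by $(A^T_i,A_0+\dot c)$. The integral of
$\epsilon_{ij}A^T_i\dot A^T_j$ is a vanishing boundary term.

We now trade $B$ for the Gauss constraint $\phi=\sigma-2\theta B$, and
define
\begin{equation}
{\cal A}_i(\vec x-\vec q)={1\over2\theta}A^T_i[\sigma].
\end{equation}
The kernel of $A^T_i$ is odd. Hence $\int\sigma{\cal A}_i=0$ and
$\int\sigma A_i^T[B]=\int\phi\,{\cal A}_i$, and the Lagrangian becomes
\begin{equation}
L=p_i\dot q_i-h-\int d^2x\,\lambda\phi,\qquad
\lambda=A_0+\dot c-\dot q_i{\cal A}_i .
\end{equation}
This is Eq.~(\ref{normal}), with a velocity-dependent shift of the
multiplier $A_0$.

In the Coulomb gauge $c=0$, the equations $\phi=\lambda=0$ give
$A_i={\cal A}_i$ and $A_0=p_i{\cal A}_i/m$, in agreement with the
familiar elimination of the CS field \cite{jpi90}. Writing
${\cal A}^x_i={\cal A}_i(\vec x-\vec q)$, we find that the non-null
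Dirac brackets are $\{q_i,p_j\}=\delta_{ij}$ and
\begin{eqnarray}
\{A_i(\vec x),p_j\}&=&-\partial_j{\cal A}^x_i,\\
\{q_i,A_0(\vec x)\}&=&{1\over m}{\cal A}^x_i,\\
\{A_0(\vec x),p_j\}&=&-{p_k\over m}\,\partial_j{\cal A}^x_k,\\
\{A_i(\vec x),A_0(\vec y)\}&=&-{1\over m}\,{\cal A}^y_j\,
\partial_j{\cal A}^x_i,\\
\{A_0(\vec x),A_0(\vec y)\}&=&{p_k\over m^2}\left({\cal A}^x_j\,
\partial_j{\cal A}^y_k-{\cal A}^y_j\,\partial_j{\cal A}^x_k\right).
\end{eqnarray}
In particular $\{A_i,A_j\}=0$. The value
$-\epsilon_{ij}\delta(\vec x-\vec y)/2\theta$ given in Ref.~\cite{ndb00}
has a nonzero divergence, so it cannot hold once the Coulomb condition
is imposed. Up to a sign convention, it is the bracket before the
constraints are taken into account.

\section{Nonlinear Schwarz-Sen dual model}
\label{sec:ss}
\setcounter{equation}{0}

The Schwarz-Sen model \cite{sse94} has two potentials $A^a_\mu$, with
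magnetic fields $\vec B^a=\nabla\times\vec A^a$. We allow an arbitrary
smooth energy density ${\cal H}(\vec B^1,\vec B^2)$ which vanishes to
second order at zero field. We keep the auxiliary field $\vec\Pi^a$ of
Ref.~\cite{ndb00} and enforce its definition with a multiplier,\footnote{Here
$\epsilon_{12}=1$ acts on the duality index, and the fields fall off at
infinity.}
\begin{equation}
L=\int d^3x\left[{1\over2}\vec\Pi^a\cdot(\partial_t\vec A^a-\nabla A^a_0)
-{\cal H}-\vec\mu^a\cdot(\vec\Pi^a-\epsilon_{ba}\vec B^b)\right].
\end{equation}
The original model has ${\cal H}={1\over2}\vec B^a\cdot\vec B^a$, and
duality survives whenever ${\cal H}$ is invariant under rotations of the
index $a$.

Let $C$ be the curl and
$D_{ij}=\delta_{ij}-\partial_i\partial_j\nabla^{-2}$ the transverse
projector, so that $C^2=-\nabla^2D$. The symmetry transform is
\begin{equation}
\vec\phi^a=\vec\Pi^a-\epsilon_{ba}\vec B^b,\qquad
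\vec\lambda^a=\vec\mu^a-{1\over2}(\partial_t\vec A^a-\nabla A_0^a).
\end{equation}
Its first part is a shift of the kind used in Ref.~\cite{ndb00}, and the
second is Eq.~(\ref{shift}). With $\vec Q=D\vec A^2$ and
$\vec P=\vec B^1$, an integration by parts gives
\begin{equation}
L=\int d^3x\left[\vec P\cdot\partial_t\vec Q
-{\cal H}(\vec P,\nabla\times\vec Q)
-\vec\lambda^a\cdot\vec\phi^a\right].
\end{equation}
The absent variables $c$ are the $A^a_0$ and the longitudinal parts of
the $\vec A^a$. For the original ${\cal H}$, the first two terms are the
Maxwell Lagrangian in transverse variables, so the equivalence of the
two theories holds at the level of the action.

In the gauge $c=0$, Hamilton's equations and $\phi=\lambda=0$ give, in
matrix notation,
\begin{equation}
\Pi=-\epsilon CA,\qquad
\mu=-{1\over2}\,\epsilon D\,{\partial{\cal H}\over\partial B}.
\end{equation}
Let ${\cal S}=\partial^2{\cal H}/\partial B\,\partial B$, so that
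$\delta\mu=-{1\over2}\epsilon D{\cal S}C\,\delta A$. From $\{Q,P\}=D$
and the chain rule, the Dirac brackets are the integral kernels of the
operators
\begin{equation}
\{A,A\}=\epsilon C\nabla^{-2},\qquad\{A,\Pi\}=D,\qquad
\{\Pi,\Pi\}=-\epsilon C,
\end{equation}
\begin{equation}
\{\mu,A\}={1\over2}\,\epsilon D{\cal S}D\epsilon,\qquad
\{\mu,\Pi\}=-{1\over2}\,\epsilon D{\cal S}C,\qquad
\{\mu,\mu\}={1\over4}\,\epsilon D{\cal S}\epsilon C{\cal S}D\epsilon .
\end{equation}
The first line does not depend on ${\cal H}$ and contains the known
nonlocal bracket of the potentials \cite{dte76,ggr97,ndb00}. The second
line completes the set. On shell $\vec\mu^a$ is minus one half of the
electric field, and its brackets carry all the dependence on the
interaction.

\section{Comments and conclusions}
\label{sec:comments}
\setcounter{equation}{0}

We have shown that the final FJ matrix gives the gauge symmetries and
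the physical modes of an analytic mechanical system exactly when the
branch is stable. The test involves only the linearized equations, and
the transformation used to apply it also produces the generators and the
brackets (\ref{brackets}). Under the further conditions (a)--(c), the
shift (\ref{shift}) brings the action itself to an Abelian form. The
Lagrangian (\ref{example}) shows that the first class of systems is
larger than the second.

The results are local, and those of section \ref{sec:modes} hold at
generic solutions. Stability is equivalent to the whole of property
(iii), and Dirac's conjecture alone is weaker. For instance,
$L=p\dot q-z^4$ is unstable and has no zero-modes at all. On an unstable
branch the gauge directions must be found by other means, such as those
of Ref.~\cite{lsh09}. Finally, our general proofs concern finitely many
degrees of freedom. In the two dual models the transformation was checked
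directly and required the operator $\nabla^{-2}$, and we have not proved
a corresponding statement for arbitrary field theories.

\end{document}
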